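\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\aset}{\mathcal{A}}
\newcommand{\baxt}{\mathsf{baxt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cl}{\overline{S}}

\begin{document}

\title{Identities and bases in monoids of triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite basis problem for monoids of upper triangular $n\times n$ matrices over a field of characteristic zero. We prove that such a monoid can be finitely based only if it satisfies no non-trivial identity, or satisfies one explicit identity that swaps two adjacent variables, of the kind that defines the variety of the Baxter monoid. It follows that the monoid of all triangular matrices with diagonal entries $0$ and $1$ has infinite axiomatic rank for every $n\geq 3$. This settles the case $n\geq4$, left open by Volkov. More generally, we solve the finite basis problem for the monoid of all triangular matrices with diagonal entries in a given multiplicative monoid, and for every group of triangular matrices, regarded as a monoid.
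\end{abstract}

\maketitle

\section{Introduction}

A monoid is \textit{finitely based} if finitely many of its identities imply all the others. Deciding which monoids have this property is the finite basis problem. Triangular matrices have long been a testing ground for it, and the recent survey of Hu, Luo and Volkov \cite{HLV} describes what is known about them.

Over a field $F$ of characteristic zero, the monoid $T_n(F)$ of all upper triangular $n\times n$ matrices satisfies no non-trivial identity when $n\geq2$. The problem becomes interesting once the diagonal is restricted. Write $T_n(F,\Gamma)$ for the monoid of matrices whose diagonal entries lie in a multiplicative submonoid $\Gamma$ of $F$. Chen, Hu and Luo \cite{CHL} showed that $T_2(F,\{0,1\})$ is finitely based. Volkov \cite{Volkov} showed that $T_3(F,\{0,1\})$ is not, and left open the case $n\geq4$. For groups regarded as monoids, non-finitely based examples go back to Isbell \cite{Isbell}.

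Volkov's proof uses a criterion of Auinger \textit{et al} \cite{ACHLV}, which rests on the work of Sapir \cite{Sapir}. One of its requirements is that no identity of the monoid changes a Zimin word. Even this requirement can fail for triangular matrices: the unitriangular $3\times3$ matrices satisfy $xyzyx\approx yxzxy$, which changes the Zimin word $x_1x_2x_1x_3x_1x_2x_1$.

A related line of work is the study of the sylvester and Baxter monoids by Cain, Malheiro and Ribeiro \cite{CMR}. They describe identities by \textit{precedences}, which count the occurrences of one variable before the first occurrence of another. They detect these numbers by sending all other variables to the identity element. They then obtain a finite basis for the Baxter monoid because two adjacent variables can be swapped whenever both occur on each side of the swap. As we recall below, the Baxter monoid has the same identities as $T_2(F,\{0,1\})$.

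This paper shows that such a swap is the only way in which a monoid of triangular matrices with a non-trivial identity can be finitely based. Consider the identity
\begin{equation}
(xy)^n\;xy\;(xy)^n\approx(xy)^n\;yx\;(xy)^n. \tag{$\mathrm{B}_n$}\label{idB}
\end{equation}
We prove that \textit{any submonoid of $T_n(F)$ which satisfies a non-trivial identity, but not \eqref{idB}, has infinite axiomatic rank} (Theorem~\ref{thm:main}). No assumption is made on generators, eigenvalues or Zimin words. In particular, $T_n(F,\Gamma)$ is finitely based exactly when $n=1$, or $\Gamma$ is infinite, or $n=2$ and $\Gamma\subseteq\{0,1\}$ (Corollary~\ref{cor:gamma}).

The proof shows that the failure of \eqref{idB} forces identities to preserve one of three combinatorial invariants. We then construct words that these invariants make immune to identities in few variables, and we construct so many of them that two must form an identity. The layered words that we use adapt a construction of Sapir \cite{Sapir}, here with alphabets that grow from level to level. The use of counting is in the spirit of Shneerson's work on growth in varieties of finite axiomatic rank \cite{Shneerson}. We do not rely on the results of either paper.

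\section{Preliminaries and notation}

This section fixes our terminology for identities, precedences and matrices. For completely simple semigroups and the Rees theorem, see \cite{Howie}; for linear semigroups, see \cite{Okninski}.

\subsection{Identities and bases}

For a word $w$, let $|w|_x$ be the number of occurrences of the variable $x$ in $w$. For a set $C$ of variables, let $w|_C$ be the word obtained by deleting all variables outside $C$. An identity $u\approx v$ is \textit{balanced} if $|u|_x=|v|_x$ for all $x$. If a monoid satisfies $u\approx v$, then it satisfies $u|_C\approx v|_C$. If it has an element of infinite order, then all its identities are balanced.

A monoid $S$ has \textit{finite axiomatic rank} if, for some $k$, its identities in at most $k$ variables imply all its identities. Every finitely based monoid has finite axiomatic rank.

A \textit{substitution} is a homomorphism of free monoids; it may erase variables. We call a word $W$ \textit{$k$-rigid} for $S$ if $\varphi(u)=\varphi(v)$ whenever $u\approx v$ is an identity of $S$ in at most $k$ variables and $\varphi$ is a substitution such that $\varphi(u)$ is a factor of $W$. No step of a derivation from these identities can change $W$. This gives the following lemma, whether identities are understood in the sense of monoids or of semigroups.

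\begin{lemma}\label{lem:rigid}
Suppose that, for each $k$, the monoid $S$ satisfies a non-trivial identity $W\approx W'$ in which $W$ is $k$-rigid for $S$. Then $S$ has infinite axiomatic rank.
\end{lemma}

\subsection{Precedences}

For distinct variables $x,y$ of a word $w$, let $o_{y\to x}(w)$ be the number of occurrences of $y$ before the first $x$, and let $o_{x\leftarrow y}(w)$ be the number of occurrences of $y$ after the last $x$.

\begin{theorem}[{\cite[Section~4]{CMR}}]\label{thm:baxter}
The Baxter monoid $\baxt$ satisfies $u\approx v$ if and only if this identity is balanced and all the numbers $o_{y\to x}$ and $o_{x\leftarrow y}$ agree on $u$ and $v$. These identities have the basis
\[
xzyt\,xy\,rxsy\approx xzyt\,yx\,rxsy,\qquad xzyt\,xy\,rysx\approx xzyt\,yx\,rysx.
\]
\end{theorem}

We need three further notions.

First, let $\binom{w}{yx}$ be the sum, over all occurrences of $x$ in $w$, of the number of earlier occurrences of $y$. If $x$ occurs once, this is $o_{y\to x}(w)$. A balanced identity $u\approx v$ \textit{preserves pairs} if $\binom{u}{yx}=\binom{v}{yx}$ for all distinct $x,y$.

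Second, a balanced identity $u\approx v$ \textit{preserves adjacency} if, for every set $C$ of variables, the words $u|_C$ and $v|_C$ have the same first letter, the same last letter and the same factors of length $2$. Both of these properties survive the deletion of variables.

Third, a word is \textit{ranked} if its variables can be linearly ordered so that a greater variable occurs between any two occurrences of the same variable. In such a word, each occurrence is the only one of its variable in the interval cut out by the greater variables.

\subsection{Triangular matrices}

From now on, $F$ is a field of characteristic zero and $S$ is a submonoid of $T_n(F)$. Let $\cl$ be the Zariski closure of $S$ in the matrices over an algebraic closure of $F$. It is again a monoid of triangular matrices. It satisfies the same identities as $S$, because an identity is a system of polynomial equations in the entries. A \textit{subgroup} of $\cl$ is a subsemigroup that is a group; its identity element may be any idempotent.

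The next result links matrices to precedences. The finite basis property that it implies is due to Chen, Hu and Luo \cite{CHL}.

\begin{proposition}\label{prop:two}
The monoids $T_2(F,\{0,1\})$ and $\baxt$ satisfy the same identities.
\end{proposition}

\begin{proof}
Evaluate each variable $y$ as $\left(\begin{smallmatrix}a_y&c_y\\0&b_y\end{smallmatrix}\right)$, and put $A=\{y:a_y=1\}$ and $B=\{y:b_y=1\}$. The upper right entry of the value of $w$ is $\sum_y N_yc_y$, where $N_y$ counts the occurrences of $y$ that are preceded only by variables in $A$ and followed only by variables in $B$. By letting $A$ and $B$ omit at most one variable, we recover $|w|_y$, $o_{y\to x}(w)$ and $o_{x\leftarrow y}(w)$.

Conversely, the occurrences of $y$ preceded only by variables in $A$ form an initial segment of all occurrences of $y$. Its size $\alpha$ is determined by $A$, the number $|w|_y$ and the numbers $o_{y\to x}(w)$. Dually, $B$ gives a final segment of size $\beta$, and $N_y=\max(0,\alpha+\beta-|w|_y)$. The diagonal entries depend only on which variables occur. Now apply Theorem~\ref{thm:baxter}.
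\end{proof}

\section{Subgroups and completely simple subsemigroups}

In this section, we show that a word in which all variables recur often enough takes its values in a completely simple semigroup. We then bound the number of such words that $S$ can distinguish. The structural facts involved are of a standard kind (compare \cite{Okninski}), and we prove them in the form that we need.

\subsection{Subgroups}

Let $\mathfrak{V}_m$ be the variety of groups having a normal subgroup that is nilpotent of class at most $n^2$, with abelian quotient of exponent dividing $m$. Its finitely generated members are nilpotent-by-finite, and so have polynomial growth \cite{Wolf}.

\begin{lemma}\label{lem:groups}
Let $H$ be a subgroup of $\cl$.
\begin{enumerate}
\item The commutator subgroup of $H$ is torsion-free.
\item Either $H$ is nilpotent of class at most $n^2$, or some subgroup of $H$ has a non-trivial quotient with trivial centre.
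\item If $H$ satisfies a non-trivial balanced identity whose sides have length $\ell$, then $H\in\mathfrak{V}_{\ell!}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ acts faithfully on the image of its identity element and preserves a complete flag there. So we may assume that $H$ consists of invertible triangular matrices of size at most $n$. Commutators are unipotent, and in characteristic zero this gives (1).

List the positions $(i,j)$ above the diagonal as $\pi_1,\dots,\pi_M$, in order of non-decreasing $j-i$. Let $H_t$ be the normal subgroup of unipotent elements of $H$ that vanish at $\pi_1,\dots,\pi_t$. The entry at $\pi_{t+1}=(i,j)$ embeds $B_t=H_t/H_{t+1}$ in the additive group of the field. Conjugation by $h\in H$ acts on $B_t$ as multiplication by $\chi_t(h)=h_{ii}/h_{jj}$.

Let $N$ be the intersection of the kernels of those $\chi_t$ for which $B_t\neq0$. Then $N\geq H_0\geq\dots\geq H_M=1$ is a central series of $N$. So $N$ is nilpotent of class at most $M+1\leq n^2$.

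If $H\neq N$, choose $t$ and $h$ with $B_t\neq0$ and $\lambda=\chi_t(h)\neq1$. In $H/H_{t+1}$, the group $\langle h\rangle$ meets $B_t$ trivially, because $\lambda$ fixes no non-zero element. Thus $B_t\langle h\rangle$ maps onto $B_t\rtimes\langle\lambda\rangle$, which has trivial centre. This proves (2).

For (3), let $u\approx v$ be the identity. Choose a variable $x$ whose sets of positions $P$ in $u$ and $Q$ in $v$ differ. Let $h\in H$ and $a\in H_t\setminus H_{t+1}$. Send $x$ to $ah$ and every other variable to $h$. Comparing the two values modulo $H_{t+1}$ shows that $\chi_t(h)$ is a root of
\[
\sum_{p\in P}z^{p-1}-\sum_{p\in Q}z^{p-1}.
\]
This polynomial is non-zero and has degree less than $\ell$. So the group $\chi_t(H)$ has order less than $\ell$ whenever $B_t\neq0$. Hence $H/N$ is abelian of exponent dividing $\ell!$.
\end{proof}

\subsection{Saturated words}

Let $X$ be a finite alphabet. A word over $X$ is \textit{saturated} if it is a product of $n$ words, each containing every letter of $X$.

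\begin{lemma}\label{lem:kernel}
For each homomorphism $\psi\colon X^*\to S$, there is a completely simple subsemigroup $K_\psi$ of $\cl$ that contains $\psi(w)$ for every saturated $w$ and is closed under left and right multiplication by $\psi(X^*)$. All elements of $K_\psi$ have their non-zero diagonal entries in the same positions.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices $i$ such that $\psi(x)_{ii}\neq0$ for all $x\in X$. Let $T$ be the monoid of all $a\in\cl$ with $a_{ii}\neq0$ for all $i\in I$. Elements of $T$ have rank at least $|I|$, and we let $K_\psi$ consist of those of rank exactly $|I|$. Their non-zero diagonal entries lie precisely at $I$. Moreover $TK_\psi T\subseteq K_\psi$ and $\psi(X^*)\subseteq T$.

A saturated word has value $a_1\cdots a_n$, where each $a_j\in T$ has zero diagonal entries outside $I$. Let $V_0\subset\dots\subset V_n$ be the standard flag, and put $d_j=\dim(a_1\cdots a_jV_j)$. If $j\notin I$, then $a_jV_j\subseteq V_{j-1}$, so $d_j\leq d_{j-1}$. If $j\in I$, then $d_j\leq d_{j-1}+1$. Hence $d_n\leq|I|$, and the value lies in $K_\psi$.

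Let $a\in K_\psi$. Since $a^2$ has the same rank as $a$, the matrices with the same image and kernel as $a$ form a general linear group $G_a$. A non-empty closed subsemigroup of an algebraic group is a subgroup, so $\cl\cap G_a$ is a group. Triangular matrices in a common group have their non-zero diagonal entries in the same positions, so this group lies in $K_\psi$. For $b\in K_\psi$ we have $aba\in\cl\cap G_a$, whence $a\in K_\psi bK_\psi$. Thus $K_\psi$ is simple and is a union of groups, so it is completely simple.
\end{proof}

We draw two consequences. The first resembles the swaps of Theorem~\ref{thm:baxter}.

\begin{lemma}\label{lem:swap}
Suppose that every product of two idempotents of $K_\psi$ is idempotent. If $P,Q$ are saturated and $w\approx w'$ holds in the subgroups of $K_\psi$, then $\psi(PwQ)=\psi(Pw'Q)$.
\end{lemma}

\begin{proof}
The semigroup $K_\psi$ is the direct product of a rectangular band and a group. So it has an idempotent $e$ with $\psi(P)e=\psi(P)$ and $e\psi(Q)=\psi(Q)$, and we have $ab=aeb$ for all $a,b\in K_\psi$. It follows that $\theta(w)=e\psi(w)e$ defines a homomorphism from $X^*$ to the group $eK_\psi e$. Finally, $\psi(PwQ)=\psi(P)\theta(w)\psi(Q)$.
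\end{proof}

\begin{lemma}\label{lem:count}
Suppose that all subgroups of $\cl$ lie in $\mathfrak{V}_m$. Let $Y$ be a finite alphabet, and let $\beta\colon Y^*\to X^*$ send each letter to a saturated word. Then the number of classes, modulo the identities of $S$, of the words $\beta(w)$ with $w\in Y^L$ is bounded by a polynomial in $L$.
\end{lemma}

\begin{proof}
Given $\psi$, write $K_\psi$ as a Rees matrix semigroup with sandwich matrix $(p_{\lambda i})$. Let $\psi\beta(y)=(i_y,a_y,\lambda_y)$, and put $h_{y,y'}=a_yp_{\lambda_yi_{y'}}$. Then
\[
\psi\beta(y_1\cdots y_L)=\bigl(i_{y_1},\;h_{y_1,y_2}\cdots h_{y_{L-1},y_L}\,a_{y_L},\;\lambda_{y_L}\bigr).
\]
So the class of $\beta(y_1\cdots y_L)$ is determined by $y_1$, by $y_L$, and by the element $(y_1,y_2)\cdots(y_{L-1},y_L)$ of the free group of $\mathfrak{V}_m$ on $Y\times Y$. That group has polynomial growth.
\end{proof}

\section{Identities and bases}

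In this section, we determine which invariants are preserved when \eqref{idB} fails, construct rigid words, and deduce our main results.

\subsection{Invariants preserved by identities}

We say that $S$ has
\begin{itemize}
\item \textit{type I} if some subgroup of $\cl$ is not nilpotent of class at most $n^2$;
\item \textit{type II} if some $K_\psi$ has two idempotents whose product is not idempotent;
\item \textit{type III} if it has neither of these types and $\cl$ has a non-abelian subgroup.
\end{itemize}
The word $(xy)^n$ is saturated over $\{x,y\}$. So, by Lemma~\ref{lem:swap}, a monoid that does not satisfy \eqref{idB} has at least one of these types.

\begin{proposition}\label{prop:types}
Let $S$ have type I, II or III, and let $u\approx v$ be an identity of $S$. Then $u\approx v$ is balanced. Furthermore:
\begin{enumerate}
\item in type I, if $u$ is ranked, then $u=v$;
\item in type II, the identity preserves adjacency;
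\item in type III, the identity preserves pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
In types I and III, the monoid $\cl$ has an element of infinite order by Lemma~\ref{lem:groups}(1). In type II, let $e,e'$ be the two idempotents. Their product lies in a subgroup, its non-zero eigenvalues all equal $1$, and it is not the identity element of that subgroup. So it has infinite order. In every case, $u\approx v$ is balanced.

(1) By Lemma~\ref{lem:groups}(2), the identity holds in a non-trivial group $G$ with trivial centre. Let $x_1>x_2>\cdots$ be the ranking of $u$. We show by induction on $j\geq0$ that
\[
u=u_0z_1u_1\cdots z_pu_p\quad\text{and}\quad v=v_0z_1v_1\cdots z_pv_p,
\]
where $z_1,\dots,z_p$ are all the occurrences of $x_1,\dots,x_j$, and each $u_i\approx v_i$ holds in $G$. This is trivial for $j=0$, and it gives $u=v$ once all variables are used.

Put $x=x_{j+1}$. Each $u_i$ contains $x$ at most once. If it contains $x$, then so does $v_i$, as we see by sending all other variables to $1$. Since $u\approx v$ is balanced, it follows that $|u_i|_x=|v_i|_x$ for all $i$. Suppose that $u_i=axb$ and $v_i=a'xb'$. Fix values in $G$ for the variables other than $x$. Then $a'^{-1}a\,x=x\,b'b^{-1}$ for all $x\in G$. Hence $a'^{-1}a=b'b^{-1}$ is central, and so trivial. Thus $a\approx a'$ and $b\approx b'$ hold in $G$, which completes the induction.

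(2) We use the familiar fact that sandwich matrices count factors of length $2$ (see \cite{KV}). Choose Rees coordinates in which $e=(1,1,1)$ and the first row and column of the sandwich matrix are trivial. Then $e'=(i,p^{-1},\lambda)$, where $p=p_{\lambda i}$. Since $(ee')^j=(1,p^{-j},\lambda)$, the element $p$ has infinite order.

Let $C$ be a set of variables, and let $x,y\in C$, possibly equal. Send the variables outside $C$ to the identity matrix. Send $z\in C$ to $(i_z,1,\lambda_z)$, where $i_y=i$, $\lambda_x=\lambda$, and all other indices are $1$. The middle entry of the value of $u$ is $p^N$, where $N$ is the number of factors $xy$ in $u|_C$. So this number is the same in $v|_C$. Applying this to $tut\approx tvt$, with a new variable $t$, also deals with the first and last letters.

(3) A non-abelian nilpotent group has elements $a,b$ with $ba=abc$, where $c\neq1$ is central. By Lemma~\ref{lem:groups}(1), $c$ has infinite order. Send $x$ to $a$, $y$ to $b$, and all other variables to the identity element of the group. A word $w$ then takes the value $a^{|w|_x}b^{|w|_y}c^{\binom{w}{yx}}$, and the claim follows.
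\end{proof}

\subsection{Rigid words}

Fix an integer $g\geq3$ and a prime $d>g$. For each power $q$ of $d$, consider the alphabet $\aset(q)=\{0,\dots,g-1\}\times\FF_q$. The \textit{layer} of the letter $(i,a)$ is $i$. For a polynomial $f$ over $\FF_q$, the \textit{round} of $f$ is the word
\[
R(f)=(0,f(0))\,(1,f(1))\cdots(g-1,f(g-1)).
\]
Among polynomials of degree less than $s$, any $s$ consecutive letters of a round determine the round. In a product of rounds, two letters in the same layer lie at a distance divisible by $g$.

The first construction is suited to type III.

\begin{proposition}\label{prop:distinct}
Let $g\geq4sk$, and let $W$ be a product of pairwise distinct rounds of polynomials of degree less than $s$. Let $\varphi(u)$ be a factor of $W$, where $u$ has at most $k$ variables. If $u\approx v$ preserves pairs, then $\varphi(u)=\varphi(v)$.
\end{proposition}

\begin{proof}
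We may delete the variables that $\varphi$ erases. Call a variable $x$ \textit{long} if $|\varphi(x)|\geq2s-1$, and \textit{short} otherwise. The image of a long variable contains $s$ consecutive letters of one round, so it occurs only once in $W$. Hence
\[
u=u_0t_1u_1\cdots t_pu_p,
\]
where the $t_i$ are distinct long variables and the $u_i$ consist of short variables.

No variable is repeated within one $u_i$. Indeed, a shortest factor $xwx$ of $u_i$ would give $0<|\varphi(xw)|\leq k(2s-2)<g$, whereas this length is divisible by $g$. Therefore $|\varphi(u_i)|<g/2$. So if $x$ precedes $y$ in $u_i$, then the first layer of $\varphi(y)$ exceeds that of $\varphi(x)$, modulo $g$, by an amount strictly between $0$ and $g/2$. Consequently, two short variables appear in the same order in every $u_i$ that contains both.

Each $t_i$ occurs once in $v$, and the precedences $o_{y\to t_i}$ agree on $u$ and $v$. So $v=v_0t_1v_1\cdots t_pv_p$, where $v_i$ is a permutation of $u_i$. Let $x,y$ be distinct short variables such that $y$ never precedes $x$ within any $u_i$. Pairs taken from different segments contribute equally to $\binom{u}{yx}$ and $\binom{v}{yx}$. Hence $y$ never precedes $x$ within any $v_i$. It follows that $v_i=u_i$ for all $i$.
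\end{proof}

For types I and II we need arbitrarily long words over a fixed alphabet. A \textit{coding} is a homomorphism $\gamma\colon Y^*\to\aset(q)^*$ that maps the letters of a finite alphabet $Y$ injectively to rounds of polynomials of degree at most $2$. Codings are injective on words. A word is \textit{coded} if it is a single letter or the image of a coded word under a coding. The alphabet may change at every step, but $g$ remains fixed.

\begin{proposition}\label{prop:coded}
Let $g\geq2k+3$. Let $W=\varphi(u)$ be a coded word, where $u$ has at most $k$ variables.
\begin{enumerate}
\item If $\varphi$ erases no variable of $u$, then $u$ is ranked.
\item If $u\approx v$ preserves adjacency, then $\varphi(v)=W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements by induction on the number of codings used. In (2) we may also assume that $\varphi$ erases no variable. If $W$ is a letter, then $u$ is a single variable and both statements are clear. So let $W=\gamma(W')$, where $W'=b_1\cdots b_N$ is coded.

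Since $g-2>2k$, there is an $i$ with $0\leq i\leq g-3$ such that no image $\varphi(x)$ ends in layer $i$ or $i+1$. Call a factor with layers $i,i+1,i+2$ a \textit{key}. Each round contains one key and is determined by it. By the choice of $i$, each key of $W$ lies within the image of a single occurrence of a variable.

Define $\varphi'(x)$ by reading the keys of $\varphi(x)$ in order, and replacing each one by the letter $b$ such that $\gamma(b)$ has that key. Then $\varphi'(u)=W'$. Call $x$ \textit{major} if $\varphi'(x)$ is non-empty, and \textit{minor} otherwise.

(1) The images of two occurrences of a minor variable start at a distance divisible by $g$. So there is a key between them, and hence a major variable. By induction, the projection of $u$ to its major variables is ranked. Placing all minor variables below the major ones gives a ranking of $u$.

(2) By induction, $\varphi'(v)=W'$. The words $u$ and $v$ have the same first letter, last letter and factors of length $2$. So the layers along $\varphi(v)$ also increase cyclically by one, starting at $0$ and ending at $g-1$. Every key of $\varphi(v)$ lies within the image of one occurrence of a variable. Therefore $\varphi(v)=V_1\cdots V_N$, where $V_j$ has length $g$ and the same key as $\gamma(b_j)$.

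Fix a letter of $V_j$. It lies in the image of an occurrence in $v$ of some variable $y$, and the key of $V_j$ lies in the image of an occurrence of some variable $z$. We show that the letter agrees with the corresponding letter of $\gamma(b_j)$.

Suppose that the two occurrences coincide. Then the shortest factor of $V_j$ containing the letter and the key is a factor of $\varphi(z)$, and hence of $W$. There it lies within one round, and the key shows that this round is $\gamma(b_j)$.

Otherwise, assume that $z$ is to the left of $y$; the other case is symmetric. Then $\varphi(z)$ ends in $V_j$, in a layer $l\geq i+2$, and its last key is that of $V_j$. The word $\varphi(y)$ starts in $V_j$, in a layer $l'>l$. The variables between the two occurrences have images lying strictly between layers $l$ and $l'$. So they are minor and different from $y$. Let $C$ consist of $y$ and all major variables. Then $zy$ is a factor of $v|_C$, and therefore of $u|_C$.

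Consider the corresponding occurrences of $\varphi(z)$ and $\varphi(y)$ in $W$. The first ends in layer $l$ of a round equal to $\gamma(b_j)$. The second starts in layer $l'>i+2$, and there is no key between the two. So it starts in that same round. Hence the letters of $\varphi(y)$ that lie in $V_j$ agree with $\gamma(b_j)$, as required.
\end{proof}

\subsection{The axiomatic rank}

We are now ready to prove the main result.

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic zero, and let $S$ be a submonoid of $T_n(F)$ that satisfies a non-trivial identity. If $S$ does not satisfy \eqref{idB}, then $S$ has infinite axiomatic rank. In particular, it is not finitely based.
\end{theorem}

\begin{proof}
The monoid $S$ has type I, II or III, and its identities are balanced. Fix $k$. By Lemma~\ref{lem:rigid}, it suffices to find a non-trivial identity of $S$ with a $k$-rigid side.

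\smallskip
\textit{Types I and II.} Choose $g\geq\max(n,2k+7)$ and a prime $d>g$.

Every coded word $W$ is $k$-rigid. To see this, suppose that $W=w_1\varphi(u)w_2$, where $u\approx v$ is an identity of $S$ in at most $k$ variables. Take new variables $t_1,t_2$, extend $\varphi$ by $t_i\mapsto w_i$, and delete the erased variables from $t_1ut_2\approx t_1vt_2$. The resulting identity of $S$ has at most $k+2$ variables. In type I it is trivial, by Propositions~\ref{prop:coded}(1) and~\ref{prop:types}(1). In type II both its sides map to $W$, by Propositions~\ref{prop:types}(2) and~\ref{prop:coded}(2). In either case $\varphi(u)=\varphi(v)$.

Next we produce saturated coded words over $X=\aset(d)$. Define a coding $\delta\colon X^*\to X^*$ by
\[
\delta(i,a)=R\bigl(a+(i+1)z\bigr),
\]
where $z$ is the indeterminate. The word $\delta(i,a)$ begins with $(0,a)$, and $\delta(0,a)$ contains $(l,a+l)$ for every layer $l$. In particular, $\delta^2(0,a)$ contains both $(0,a)$ and $(0,a+1)$. So, for each $x\in X$, the word $\delta^{2d-1}(x)$ contains every letter of layer $0$, and $\delta^{2d}(x)$ contains every letter of $X$. Since $g\geq n$, the map $\beta=\delta^{2d+1}$ sends each letter to a saturated word.

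Put $q_j=d^{2^j}$. There are $q_j^3$ rounds of polynomials of degree at most $2$ over $\FF_{q_j}$, and $|\aset(q_{j+1})|=gq_j^2\leq q_j^3$. So there are codings $\gamma_j\colon\aset(q_{j+1})^*\to\aset(q_j)^*$. For $r\geq1$, the words
\[
W_x=\gamma_0\gamma_1\cdots\gamma_{r-1}(x)\qquad(x\in\aset(q_r))
\]
are $gd^{2^r}$ distinct coded words over $X$, all of length $g^r$.

Since $S$ satisfies a non-trivial balanced identity, Lemma~\ref{lem:groups}(3) puts all subgroups of $\cl$ in a single variety $\mathfrak{V}_m$. By Lemma~\ref{lem:count}, the number of classes of the words $\beta(W_x)$ modulo the identities of $S$ is bounded by a polynomial in $g^r$. For large $r$, this is less than $gd^{2^r}$. Hence $S$ satisfies $\beta(W_x)\approx\beta(W_y)$ for some $x\neq y$. The two sides are distinct coded words, as required.

\smallskip
\textit{Type III.} Put $c=n^2$, $s=c+1$ and $g=4sk$. Let $d>\max(g,2n)$ be a prime, and work over $X=\aset(d)$. For each $j$, the word $D_j=\prod_{a\in\FF_d}R(a+jz)$ contains every letter of $X$. So the words
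\[
P=D_1\cdots D_n\quad\text{and}\quad Q=D_{n+1}\cdots D_{2n}
\]
are saturated. Together they use $2nd$ distinct rounds.

There remain $M=d^{c+1}-2nd$ rounds of polynomials of degree less than $s$. Consider the $M!$ words $w$ obtained by multiplying them in some order. Each word $PwQ$ is $k$-rigid, by Propositions~\ref{prop:types}(3) and~\ref{prop:distinct}.

Record, for each $w$, the number of occurrences of every word of length at most $c$ as a scattered subword. The number of possible records is at most
\[
\bigl((gM)^c+1\bigr)^{c(gd)^c}=2^{O(d^c\log d)}.
\]
For large $d$, this is less than $2^{M-1}\leq M!$. So two distinct words $w,w'$ have the same record.

These subword counts are the coefficients of degree at most $c$ in the Magnus expansion $x\mapsto1+x$. By Magnus's theorem \cite[Chapter~5]{MKS}, the identity $w\approx w'$ therefore holds in every nilpotent group of class at most $c$. As $S$ does not have type I, it holds in every subgroup of $\cl$. As $S$ does not have type II, Lemma~\ref{lem:swap} applies to every evaluation. Hence $S$ satisfies $PwQ\approx Pw'Q$.
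\end{proof}

A group satisfies \eqref{idB} only if it is abelian. So Theorem~\ref{thm:main} applies to every submonoid of $T_n(F)$ that has a non-abelian subgroup and satisfies a non-trivial identity. This yields the two classifications announced in the abstract.

\begin{corollary}\label{cor:gamma}
Let $F$ be a field of characteristic zero, and let $\Gamma$ be a multiplicative submonoid of $F$. Then $T_n(F,\Gamma)$ is finitely based if and only if $n=1$, or $\Gamma$ is infinite, or $n=2$ and $\Gamma\subseteq\{0,1\}$. In all other cases it has infinite axiomatic rank. In particular, $T_n(F,\{0,1\})$ has infinite axiomatic rank for every $n\geq3$.
\end{corollary}

\begin{proof}
Put $S=T_n(F,\Gamma)$. If $n=1$, or if $n=2$ and $\Gamma=\{1\}$, then $S$ is commutative, and so finitely based \cite{Perkins}. If $n=2$ and $\Gamma=\{0,1\}$, apply Proposition~\ref{prop:two} and Theorem~\ref{thm:baxter}. If $n\geq2$ and $\Gamma$ is infinite, then $\cl$ contains all triangular matrices. In particular, it contains a copy of the free semigroup generated by the affine maps $t\mapsto2t$ and $t\mapsto2t+1$. So $S$ satisfies only trivial identities.

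In the remaining cases, $\Gamma\setminus\{0\}$ is a finite group, of order $m$ say, and the invertible matrices in $S$ form a non-abelian group. The matrices in $\cl$ have diagonal entries in $\Gamma$. So each subgroup of $\cl$ is an extension of a unipotent group by an abelian group of exponent dividing $m$, and lies in $\mathfrak{V}_m$. Apply Lemma~\ref{lem:count} with $\beta(a)=(xy)^n$ and $\beta(b)=(yx)^n$. There are $2^L$ distinct words $\beta(w)$ with $w\in\{a,b\}^L$, so $S$ satisfies a non-trivial identity. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{corollary}
A group of triangular matrices over a field of characteristic zero is finitely based as a monoid if and only if it is abelian or satisfies no non-trivial monoid identity.
\end{corollary}

\begin{proof}
Sufficiency follows from \cite{Perkins}, and necessity from Theorem~\ref{thm:main}.
\end{proof}

Finally, we note that \eqref{idB} is a necessary condition only. A finite $\mathcal{J}$-trivial monoid of order $n$ satisfies \eqref{idB} and embeds in $T_n(F)$ through its regular representation, and Perkins \cite{Perkins} constructed such a monoid that is not finitely based. The finite basis problem for arbitrary monoids of triangular matrices satisfying \eqref{idB} thus contains the problem for finite $\mathcal{J}$-trivial monoids, which we do not address.

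\end{document}
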